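\documentclass[12pt]{article}
\usepackage[left=2cm,right=2cm,top=2.4cm,bottom=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Proj}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\wD}{\widehat{\mathcal D}}
\newcommand{\bD}{\mathbf D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\DO}{\mathrm{DO}_n}
\newcommand{\Pol}{\mathfrak P_n}
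\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\mathrm{pr}}

\title{Pentagram maps over algebras, spectral sheaves,\\ and quasi-periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hand and Izosimov defined the pentagram map in the projective plane over a stably finite ring and found a Lax form for it. They left open the description of its dynamics, expecting quasi-periodicity to hold over finite-dimensional algebras.

We confirm this expectation in its algebro-geometric form, with no genericity assumptions on the polygon. Over any finite-dimensional algebra, the orbit of any twisted polygon either terminates within an explicit number of steps or is an arithmetic progression in a commutative algebraic group. Over the complex numbers, it follows that very general level sets of the rational first integrals are birational to such groups. The same results hold for the higher-dimensional pentagram maps associated with pairs of arithmetic progressions. We also show that all these maps have a Lax form over an arbitrary ring, stably finite or not.
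\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The pentagram map, due to Schwartz \cite{Sch}, replaces a planar polygon with the polygon cut out by its shortest diagonals. On twisted polygons, it is Liouville integrable \cite{OST} and algebraically integrable \cite{Sol,Wei}. The latter means that the orbit of a generic polygon lies in a Jacobian, or in a pair of Jacobians, and moves there by translation. The map has many higher-dimensional relatives, including the corrugated, short-diagonal, and dented maps \cite{GSTV,KS1,KS2}. Izosimov \cite{Izo} placed these in a single family, indexed by pairs of arithmetic progressions.

Hand and Izosimov \cite{HI} generalized the map in another direction, by replacing the ground field with a ring $R$. Matrix rings give the Grassmann pentagram map of \cite{FM}, and dual numbers give the skewer map on lines in three-space. The main theorem of \cite{HI} says that, for stably finite $R$, the planar map is described by a linear equation on difference operators, and so has a Lax form. The dynamics is not studied there, but the authors expect that quasi-periodicity extends from fields to finite-dimensional algebras \cite[Section 1.1]{HI}. For matrix coefficients, Poisson-commuting invariants are constructed in \cite{Ove,AOS}; see also \cite{GK}. We do not know of an earlier description of the orbits over a general algebra.

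The difficulty is that the usual method needs a reduced spectral curve, on which eigenvectors form a line bundle. Over a general algebra, this fails for every polygon. For the skewer map, for instance, the spectral curve is always a double curve. In the present paper, we work instead with a \emph{spectral sheaf} on a surface, which determines the polygon however degenerate the curve may be.

To state the results, fix disjoint arithmetic progressions $J_\pm\subset\Z$ with the same difference, having $p+1\geq2$ and $q+1\geq 2$ terms. Put $J=J_+\cup J_-$, and assume that $\min J=0$ and $\max J=d+1$. The associated pentagram map $\Phi$ acts on \emph{$J$-corrugated} polygons in $\Proj^d(R)$ by intersecting the span of the vertices $P_{i+j}$, $j\in J_+$, with the span of the vertices $P_{i+j}$, $j\in J_-$. The classical map corresponds to $J_+=\{0,2\}$, $J_-=\{1,3\}$, in which case all polygons are $J$-corrugated. Our first result extends the main theorem of \cite{HI} to all rings and all dimensions.

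\begin{theorem}\label{thm:A}
Let $R$ be any ring. Projective equivalence classes of $J$-corrugated polygons in $\Proj^d(R)$ correspond bijectively to difference operators $\D=\D_++\D_-$ supported in $J$ with invertible extreme coefficients, taken up to left and right multiplication by sequences of units. The map $\Phi$ is defined at a polygon if and only if the Sylvester matrices of the pair $\D_\pm$ are invertible. Its image is then determined by the linear equation
\begin{equation}\label{eq:main}
\wD_+\D_-=\wD_-\D_+ .
\end{equation}
In particular, $\Phi$ has a Lax form.
\end{theorem}

Our main result describes the orbits. Let $\Pol$ be the set of projective equivalence classes of twisted $J$-corrugated $n$-gons.

\begin{theorem}\label{thm:B}
Let $R$ be a finite-dimensional algebra over an algebraically closed field. Suppose that $\Phi$ can be applied to $P\in\Pol$ at least $(p+q)(n\dim R)^2$ times. Then there are a commutative algebraic group $G$, an element $\tau\in G$, a Zariski open set $U\ni0$, and an injective algebraic map $\Theta\colon U\to\Pol$ with $\Theta(0)=P$, such that the following holds. The map $\Phi$ is defined at $\Theta(g)$ if and only if $g+\tau\in U$, and in that case
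\[
\Phi(\Theta(g))=\Theta(g+\tau).
\]
\end{theorem}

The group $G$ is a quotient of a finite extension of the generalized Jacobian of the spectral curve. Other ground fields, such as the reals, are covered by extending scalars (Remark \ref{rem:fields}). Even when $R$ is a field, the theorem applies in cases left out by \cite{Sol,Wei}, namely to non-generic polygons and to characteristic two. It also gives algebraic integrability in the following sense.

\begin{cor}\label{cor:C}
Let $R$ be a finite-dimensional complex algebra. Then a very general common level set of the rational first integrals of $\Phi$ on twisted $n$-gons is birational to a commutative algebraic group, on which $\Phi$ acts by translation.
\end{cor}

We note that $G$ need not be compact, and that additive and multiplicative groups do occur (Example \ref{ex:tri}). We also note that the invariants constructed in \cite{HI} are, in general, too few to cut out these level sets (Proposition \ref{prop:traces}). Poisson structures are not considered in this paper, and we make no claim about Liouville integrability.

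The proof of Theorem \ref{thm:B} rests on the fact that $\Phi$ acts on spectral sheaves by tensoring with a fixed line bundle. This mechanism has several precedents. Beauville \cite{Bea} described polynomial matrices by acyclic line bundles. Murray and Singer \cite{MS} linearized the discrete Nahm equations by tensoring with $\cO(1,-1)$ on $\Proj^1\times\Proj^1$, and our planar construction is an equivariant version of theirs with coefficients in $R$. Linear resolutions of acyclic sheaves on that surface appear in \cite{BS}, and Nahm flows on non-reduced curves in \cite{Hit}. For the scalar dimer model, cluster transformations are identified with twists by line bundles in \cite{Fock,TWZ}. What we add is an exact dictionary between sheaves and polygons over an arbitrary finite-dimensional algebra, together with a bound on the lifetime of the polygons for which the twist leaves the Jacobian.

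\subsection{Structure of the paper}

In Section \ref{sec:poly}, we define polygons and pentagram maps over an arbitrary ring, and encode polygons by difference operators. In Section \ref{sec:lax}, we complete the proof of Theorem \ref{thm:A}. We also show that every iterate of $\Phi$ is determined by a single linear system. These two sections use only linear algebra.

In Section \ref{sec:sheaf}, we introduce spectral sheaves and show that $\Phi$ is a twist by a line bundle. Theorem \ref{thm:B} is proved in Section \ref{sec:qp}, along with its consequences for singularity confinement and for return times. Finally, Section \ref{sec:inv} is devoted to first integrals.

\section{Polygons over arbitrary rings}\label{sec:poly}

In this section, we set up the geometry and its algebraic description. Rings are associative with $1\neq0$, modules are left modules, and a \emph{unit} is an element with a two-sided inverse. We write
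\[
J_+=\{j_++km\mid 0\leq m\leq p\},\qquad J_-=\{j_-+km\mid 0\leq m\leq q\},
\]
where $k,p,q\geq1$. As above, $J=J_+\sqcup J_-$ has minimum $0$ and maximum $d+1$.

\subsection{Polygons and pentagram maps}

Following \cite{HI}, a \emph{point} of $\Proj(M)$ is a direct summand of the module $M$ that has a basis consisting of one vector. Two such basis vectors differ by a unit, since $v=rw$ and $w=sv$ imply $rs=sr=1$. \emph{Projective transformations} are the maps induced by isomorphisms of modules.

\begin{definition}\label{def:poly}
A \emph{polygon} in $\Proj^d(R)$ is a module $M$ together with points $P_i\in\Proj(M)$, $i\in\Z$, such that $M=P_i\oplus\dots\oplus P_{i+d}$ for all $i$. It is \emph{$J$-corrugated}, or a \emph{$J$-polygon}, if for all $i$ the point $P_{i+d+1}$ lies in the sum of the points $P_{i+j}$ with $j\in J\setminus\{d+1\}$. A \emph{lift} of a polygon is a choice of a basis vector $v_i$ in each $P_i$.
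\end{definition}

\begin{remark}
In \cite{HI}, consecutive vertices are only required to span $M$. For stably finite rings, that is equivalent to Definition \ref{def:poly}. For other rings, spanning is too weak. If $R\simeq R^{3}$ as a module, then even the constant sequence $P_i=M$ in $M=R^3$ would be a planar polygon.
\end{remark}

\begin{definition}[cf. \cite{Izo}]\label{def:map}
For a $J$-polygon $P$, set
\[
\Phi(P)_i:=\Big(\sum_{j\in J_+}P_{i+j}\Big)\cap\Big(\sum_{j\in J_-}P_{i+j}\Big).
\]
We say that $\Phi$ is \emph{defined at $P$} if both sums are direct for all $i$, and $\Phi(P)$ is a $J$-polygon in $\Proj(M)$.
\end{definition}

The sums are automatically direct when $0$ and $d+1$ belong to different progressions. This includes both planar cases.

\begin{example}
The pairs $\{0,2\},\{1,3\}$ and $\{0,1\},\{2,3\}$ give the pentagram map of \cite{HI} and its inverse, up to a shift of indices. The pair $\{0,d\},\{1,d+1\}$ gives the map on corrugated polygons. Splitting $\{0,\dots,d+1\}$ into even and odd numbers, or into two intervals, gives the maps listed in \cite[Table 1]{Izo} as short-diagonal and inverse dented maps.
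\end{example}

A \emph{twisted $n$-gon} is a polygon together with an automorphism $\phi$ of $M$, the \emph{monodromy}, such that $P_{i+n}=\phi(P_i)$. Closed polygons correspond to $\phi=\mathrm{id}$. The map $\Phi$ keeps $\phi$ unchanged, and equivalences of twisted polygons are required to intertwine the monodromies. Over a field, this remembers one parameter more than the usual definition does, namely the scale of $\phi$.

\subsection{Polygons via difference operators}

A \emph{difference operator} is a finite sum $\D=\sum_j\alpha_jT^j$ with $\alpha_j=(\alpha_{j,i})_{i\in\Z}\in R^\Z$. It acts on sequences by $(\D v)_i=\sum_j\alpha_{j,i}v_{i+j}$. We will mostly let it act on row vectors. Let $E$ be the free module with basis $e_i$, $i\in\Z$, and for $I\subset\Z$ let $E_I$ consist of the vectors supported in $I$. Operators act on $E$ from the right, $R$-linearly, by
\[
e_i\D:=\sum_j\alpha_{j,i}e_{i+j}.
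\]

\begin{definition}
A \emph{$J$-operator} is an operator $\D=\sum_{j\in J}\alpha_jT^j$ such that $\alpha_0$ and $\alpha_{d+1}$ are sequences of units. We put $\D_\pm:=\sum_{j\in J_\pm}\alpha_jT^j$ and $M_\D:=E/E\D$. Operators $\D$ and $\alpha\D\beta$, where $\alpha,\beta$ are sequences of units, are \emph{gauge equivalent}.
\end{definition}

For a $J$-operator $\D$ and a non-zero $z\in E$, we have
\begin{equation}\label{eq:supp}
\min\supp(z\D)=\min\supp z,\qquad \max\supp(z\D)=\max\supp z+d+1 .
\end{equation}
In particular, $z\mapsto z\D$ is injective, and $E\D$ contains no non-zero vector supported on $d+1$ consecutive integers.

\begin{prop}\label{prop:corr}
For a $J$-operator $\D$, the classes of the vectors $e_i$ form a lift of a $J$-polygon in $\Proj(M_\D)$. This gives a bijection between gauge classes of $J$-operators and projective classes of $J$-polygons. Similarly, twisted $n$-gons correspond to $n$-periodic $J$-operators, up to $n$-periodic gauge equivalence.
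\end{prop}

\begin{proof}
Since the extreme coefficients of $\D$ are units, any vector is congruent modulo $E\D$ to one supported in $[i,i+d]$. By \eqref{eq:supp}, that vector is unique. So the classes of $e_i,\dots,e_{i+d}$ form a basis of $M_\D$, and we get a polygon. The relations $e_i\D$ show that it is $J$-corrugated.

Conversely, let $v$ be a lift of a $J$-polygon in $\Proj(M)$. There is a unique operator $\D$ supported in $J$ with $\alpha_{d+1}=1$ and $\D v=0$. Each of $v_i$ and $v_{i+d+1}$ is a basis of $M/(P_{i+1}\oplus\dots\oplus P_{i+d})$, so $\alpha_{0,i}$ is a unit. The map $M_\D\to M$, $e_i\mapsto v_i$, takes a basis to a basis and is thus an isomorphism. By \eqref{eq:supp}, every relation among the vectors $v_{i+j}$, $j\in J$, is a left multiple of $e_i\D$. So the $J$-operators annihilating $v$ are the operators $\alpha\D$. Replacing $v$ by $\beta^{-1}v$ replaces $\D$ by $\D\beta$, which proves the second claim.

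For twisted polygons, apply the same argument to lifts with $v_{i+n}=\phi(v_i)$. The monodromy of the polygon of a periodic operator is induced by $e_i\mapsto e_{i+n}$.
\end{proof}

\section{Lax form over arbitrary rings}\label{sec:lax}

In this section, we prove Theorem \ref{thm:A}. Over the reals, equation \eqref{eq:main} is due to \cite{Izo}. We replace the general position arguments of that paper, and the stable finiteness used in \cite{HI}, with one exact sequence.

\subsection{Sylvester matrices}

Let $K:=J_++J_-$ be the Minkowski sum, a progression with $p+q+1$ terms. For a finite set $I$, put $I^\circ:=I\setminus\{\max I\}$. Given a $J$-operator $\D$, define
\[
\sigma\colon E\oplus E\to E,\qquad \sigma(\xi,\eta):=\xi\D_+-\eta\D_- .
\]

\begin{definition}
The \emph{Sylvester matrices} of $\D$ are the $(p+q)\times(p+q)$ matrices of the restrictions
\[
S_i\colon E_{i+J_-^\circ}\oplus E_{i+J_+^\circ}\to E_{i+K^\circ}
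\]
of the map $\sigma$.
\end{definition}

\begin{example}
For the classical map, $S_i=\begin{pmatrix}\alpha_{0,i+1}&\alpha_{2,i+1}\\-\alpha_{1,i}&-\alpha_{3,i}\end{pmatrix}$.
\end{example}

Given a second $J$-operator $\wD$, put $\rho(z):=(z\wD_-,z\wD_+)$. The map $\rho$ is injective by \eqref{eq:supp}. Equation \eqref{eq:main} says that $\sigma\rho=0$, or equivalently that $\wD\D_+=\wD_+\D$. When it holds, $w\mapsto w\D_+$ induces a homomorphism $M_{\wD}\to M_\D$.

The maps $\sigma$ and $\rho$ respect residues modulo $k$. Namely, say that a pair $(\xi,\eta)$ has \emph{class $i$} if $\xi$ is supported in $i+J_-+k\Z$ and $\eta$ in $i+J_++k\Z$. Every pair is a unique sum of pairs of the $k$ different classes. The pair $\rho(e_i)$ has class $i$, and $\sigma$ takes pairs of class $i$ to $E_{i+K+k\Z}$.

\begin{lemma}\label{lem:exact}
Suppose that $J$-operators $\D,\wD$ satisfy \eqref{eq:main}. Then the following are equivalent.
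\begin{enumerate}
\item The sequence $0\to E\xrightarrow{\rho}E\oplus E\xrightarrow{\sigma}E\to0$ is exact.
\item The homomorphism $M_{\wD}\to M_\D$ is an isomorphism.
\item All the matrices $S_i$ are invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
$1\Leftrightarrow2$. Put $w=\xi+\eta$. In the variables $(w,\eta)$, we have $\sigma(w,\eta)=w\D_+-\eta\D$ and $\rho(z)=(z\wD,z\wD_+)$. So $\sigma$ is onto if and only if $M_{\wD}\to M_\D$ is onto. If $\Ker\sigma=\Img\rho$, then $w\D_+\in E\D$ implies $w\in E\wD$, so $M_{\wD}\to M_\D$ is injective. Conversely, suppose that this map is injective, and let $w\D_+=\eta\D$. Then $w=z\wD$ for some $z$. Therefore $\eta\D=z\wD_+\D$, and $\eta=z\wD_+$.

$1\Leftrightarrow3$. We claim that a pair $(\xi,\eta)$ of class $i$ with $\sigma(\xi,\eta)\in E_{i+K^\circ}$ is congruent modulo $\Img\rho$ to a unique element of the domain of $S_i$. By symmetry, assume that $d+1\in J_-$, so that the top coefficients of $\D_-$ and $\wD_-$ are units. Subtracting multiples of $\rho(e_i),\rho(e_{i+k}),\dots$, we arrange that $\xi$ is supported strictly below $i+\max J_-$. Then $\eta\D_-=\xi\D_+-\sigma(\xi,\eta)$ is supported strictly below $i+\max K$. Hence $\eta$ is supported strictly below $i+\max J_+$. In the same way, using the bottom coefficients and subtracting multiples of $\rho(e_{i-k}),\rho(e_{i-2k}),\dots$, we arrange that $\xi$ vanishes below $i+\min J_-$ and $\eta$ vanishes below $i+\min J_+$. This second step preserves the upper bounds, so existence follows. For uniqueness, note that if $\rho(z)$ lies in the domain of $S_i$, then $z\wD$ is supported in $[i,i+d]$, so $z=0$.

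By the claim, exactness implies that each $S_i$ is bijective. Conversely, suppose that all $S_i$ are bijective. Then $\sigma$ is onto, since the modules $E_{i+K^\circ}$ span $E$. Also, an element of $\Ker\sigma$ of class $i$ is congruent modulo $\Img\rho$ to an element of $\Ker S_i=0$.
\end{proof}

\subsection{Pentagram maps as linear equations}

\begin{theorem}\label{thm:ring}
Let $R$ be any ring, and let $P$ be the polygon of a $J$-operator $\D$. Then $\Phi$ is defined at $P$ if and only if all Sylvester matrices of $\D$ are invertible. In that case, equation \eqref{eq:main} has a unique solution $\wD$ supported in $J$ with top coefficient $1$, and all solutions supported in $J$ have the form $\gamma\wD$, $\gamma\in R^\Z$. This $\wD$ is a $J$-operator, and the isomorphism $M_{\wD}\to M_\D$ takes its polygon to $\Phi(P)$.
\end{theorem}

\begin{proof}
Let $v_i\in M_\D$ be the class of $e_i$, and put $\hat v:=\D_+v=-\D_-v$. Recall that every relation among the vectors $v_{i+j}$, $j\in J$, has the form $re_i\D$ with $r\in R$. It follows that $\Phi(P)_i=R\hat v_i$. It also follows that the two sums in Definition \ref{def:map} are direct if and only if $r\hat v_i=0$ implies $r=0$. So $\Phi$ is defined at $P$ if and only if $\hat v$ is a lift of a $J$-polygon.

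\smallskip
Suppose first that all $S_i$ are invertible. Let $Z_i$ be the kernel of $\sigma\colon E_{i+J_-}\oplus E_{i+J_+}\to E_{i+K}$, viewed as a submodule of $E_{i+J}$. An operator $\wD$ supported in $J$ solves \eqref{eq:main} if and only if $e_i\wD\in Z_i$ for all $i$. Assume, by symmetry, that $d+1\in J_-$. The map
\[
\sigma\colon E_{i+J_-^\circ}\oplus E_{i+J_+}\to E_{i+K}
\]
is block triangular, and its diagonal blocks are $S_i$ and the unit $-\alpha_{d+1,i+\max J_+}$. So it is bijective. Therefore, taking the coefficient of $e_{i+d+1}$ is an isomorphism $Z_i\to R$. The same argument, with $S_{i+k}$ and $\alpha_0$, shows that taking the coefficient of $e_i$ is also an isomorphism $Z_i\to R$. This gives the description of the solutions and shows that $\wD$ is a $J$-operator. By Lemma \ref{lem:exact}, the map $M_{\wD}\to M_\D$, $e_i\mapsto\hat v_i$, is an isomorphism. So $\hat v$ is a lift of a $J$-polygon, as needed.

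\smallskip
Now suppose that $\Phi$ is defined at $P$. By the proof of Proposition \ref{prop:corr}, there is a $J$-operator $\wD$ such that $e_i\mapsto\hat v_i$ is an isomorphism $M_{\wD}\to M_\D$. Thus, for either sign,
\begin{equation}\label{eq:iff}
w\D_\pm\in E\D\iff w\in E\wD .
\end{equation}
By Lemma \ref{lem:exact}, it suffices to prove \eqref{eq:main}. Fix $i$, and write $e_i\wD\D_\pm=w_\pm\D$. By \eqref{eq:supp}, the vector $w_\pm$ is supported in the interval $I_\pm:=[i+\min J_\pm,\,i+\max J_\pm]$. Also, $w_++w_-=e_i\wD$. So the vector
\[
\zeta:=w_+-e_i\wD_+=e_i\wD_--w_-
\]
is supported in $I_+\cap I_-$. It satisfies
\[
\zeta\D=e_i(\wD_-\D_+-\wD_+\D_-)\in E_{i+K},
\]
so we need to show that $\zeta=0$.

If $j_+\equiv j_-\pmod k$, then $I_+$ and $I_-$ are disjoint, and we are done. Otherwise, take $0<s<k$. Let $\xi$ and $\eta$ be the parts of $\zeta$ supported in $i+s+J_-+k\Z$ and $i+s+J_++k\Z$ respectively. Since $\zeta$ is supported in $I_+\cap I_-$, we have $\xi\in E_{i+s+J_-^\circ}$ and $\eta\in E_{i+s+J_+^\circ}$. The part of $\zeta\D$ supported in $i+s+K+k\Z$ is $\xi\D_++\eta\D_-$, and it vanishes because $\zeta\D\in E_{i+K}$. Hence $(\xi-\eta)\D_+=-\eta\D$, and $\xi-\eta\in E\wD$ by \eqref{eq:iff}. But $\xi-\eta$ is supported on $d+1$ consecutive integers, so it is zero. Since $\xi$ and $\eta$ have disjoint supports, both vanish. Finally, as $j_+\not\equiv j_-$, every residue modulo $k$ has the form $i+s+j_+$ or $i+s+j_-$ with $0<s<k$. So $\zeta=0$.
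\end{proof}

\begin{remark}
The proof in \cite{HI} treats the inverse map $J_+=\{0,1\}$, $J_-=\{2,3\}$. For the direct map, it is pointed out in \cite[Section 6.1]{HI} that the argument breaks down, and the statement itself is questioned. The last paragraph of the above proof supplies the missing step.
\end{remark}

To get a Lax form, label the progressions so that $0\in J_+$. Then the free term of $\D_+$ is a unit, so a geometric series inverts $\D_+$ in the ring $R^\Z((T))$ of pseudo-difference operators. The operator $\mathcal L:=\D_+^{-1}\D_-$ is determined by the polygon up to conjugation by sequences of units. The following completes the proof of Theorem \ref{thm:A}.

\begin{cor}
If $\Phi$ is defined at $P$, then the operator $\widehat{\mathcal L}:=\wD_+^{-1}\wD_-$ satisfies $\widehat{\mathcal L}=\D_+\mathcal L\D_+^{-1}$. Furthermore, $\widehat{\mathcal L}$ determines the projective class of $\Phi(P)$.
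\end{cor}

\begin{proof}
By \eqref{eq:main}, we have $\widehat{\mathcal L}=\D_-\D_+^{-1}=\D_+\mathcal L\D_+^{-1}$. Any $J$-operator with Lax operator $\widehat{\mathcal L}$ solves \eqref{eq:main}, and so is gauge equivalent to $\wD$.
\end{proof}

\subsection{Iterates as linear equations}

Over a field, iterates of the pentagram map are given by perfect matching formulas \cite{Gli,ATM}. The following is a counterpart for arbitrary rings. It recovers $\Phi^t(P)$ from a linear system with $O(t^2)$ unknowns, whose coefficients are those of the original operator. Multiples of $J_\pm$ are understood as Minkowski sums.

\begin{prop}
Suppose that $\Phi$ can be applied $t\geq1$ times to the polygon $P$ of $\D$. Consider the system
\[
w_{s+1}\D_+=w_s\D_-\quad(0\leq s\leq t-2),\qquad w_s\in E_{i+(t-1-s)J_++sJ_-}\quad(0\leq s\leq t-1).
\]
Then sending a solution to the class of $w_0\D_+$ in $M_\D$ is an isomorphism from the module of solutions onto $\Phi^t(P)_i$.
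\end{prop}

\begin{proof}
For $t=1$, this says that $\hat v_i$ is a basis of $\Phi(P)_i$. Let $t>1$. By Lemma \ref{lem:exact}, the equations hold if and only if $(w_{s+1},w_s)=(z_s\wD_-,z_s\wD_+)$ for some $z_0,\dots,z_{t-2}$, which are unique. Since $\rho$ is injective and respects classes, \eqref{eq:supp} gives $z_s\in E_{i+(t-2-s)J_++sJ_-}$. The two expressions for $w_{s+1}$ agree if and only if $z_{s+1}\wD_+=z_s\wD_-$. So solutions for $(\D,t)$ correspond bijectively to solutions for $(\wD,t-1)$. The isomorphism $M_{\wD}\to M_\D$ takes the class of $z_0\wD_+=w_0$ to the class of $w_0\D_+$, and the result follows by induction.
\end{proof}

\section{Spectral sheaves}\label{sec:sheaf}

From now on, $R$ is a finite-dimensional algebra over an algebraically closed field $\F$, and $N:=n\dim R$. Let $\DO$ be the variety of $n$-periodic $J$-operators. It is an open subset of a vector space, and $\Pol$ is the set of its gauge orbits. In this section, we encode an element of $\Pol$ by a sheaf on a ruled surface and show that $\Phi$ is a twist by a line bundle (Theorem \ref{thm:twist}).

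\subsection{The sheaf of a difference operator}

Let $\cW:=\cO(p)\oplus\cO(q)$, a vector bundle on $\Proj^1$ with coordinates $x_0,x_1$. Let $\pi\colon X\to\Proj^1$ be the bundle of one-dimensional quotients of $\cW$. We write $F(m)$ for $F\otimes\pi^*\cO(m)$. On $X$, there is a tautological exact sequence of vector bundles
\begin{equation}\label{eq:taut}
0\to\cN\to\pi^*\cW\xrightarrow{(y_+,\,y_-)}\cH\to0 .
\end{equation}
Here $\cH$ is very ample, $\pi_*\cH=\cW$, and $\cN\otimes\cH\simeq\cO_X(p+q)$. The relative canonical bundle is $\omega_\pi\simeq\cN\otimes\cH^{-1}$. The space $H^0(\cH)=H^0(\cW)$ has a basis indexed by $J$:
\[
u_{j_++km}:=y_+x_0^{p-m}x_1^m,\qquad u_{j_-+km}:=y_-x_0^{q-m}x_1^m .
\]

\begin{example}
For $p=q=1$, we have $X=\Proj^1\times\Proj^1$, $\cH=\cO(1,1)$, and $\cN=\cO(1,-1)$.
\end{example}

Assign weights in $\Z/n$ to the coordinates: $0$ to $x_0$, $k$ to $x_1$, and $j_\pm$ to $y_\pm$. Then $u_j$ has weight $j$. The weights define an action of the group scheme $\mu_n$ on $X$. They make $\cO_X(m)$ and $\cH$ equivariant, and hence also $\cW=\pi_*\cH$ and $\cN$.

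By an \emph{$R$-sheaf}, we mean a $\mu_n$-equivariant coherent sheaf on $X$ with a commuting $\F$-linear action of $R$. Concretely, equivariance is a compatible $\Z/n$-grading of the sections over the four affine charts $x_ay_\pm\neq0$. This makes sense in any characteristic. Isomorphisms of $R$-sheaves are $R$-linear and preserve weights.

Let $V$ be the free $R$-module with basis $e_i$, $i\in\Z/n$, where $e_i$ has weight $-i$. An $n$-periodic operator $\D=\sum_{j\in J}\alpha_jT^j$ defines a morphism of $R$-sheaves
\begin{equation}\label{eq:bD}
\bD\colon V\otimes\cH^{-1}\to V\otimes\cO_X,\qquad e_i\mapsto\sum_{j\in J}\alpha_{j,i}e_{i+j}\otimes u_j .
\end{equation}
Comparing weights shows that every morphism between these two $R$-sheaves arises in this way. We write $\bD=y_+\bD_++y_-\bD_-$, where $\bD_+$ and $\bD_-$ are forms in $x_0,x_1$ of degrees $p$ and $q$. As before, they act from the right.

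For $j\in\{0,d+1\}$, there is a point $o_j\in X$ at which $u_j$ is the only non-vanishing coordinate. By \eqref{eq:bD}, $\D$ is a $J$-operator if and only if $\bD$ is invertible at $o_0$ and at $o_{d+1}$. In that case, the determinant $\Delta_\D\in H^0(\cH^N)$ of $\bD$ over $\F$ is non-zero. It has weight zero.

\begin{definition}
The \emph{spectral sheaf} $F_\D$ of $\D\in\DO$ is defined by the exact sequence
\begin{equation}\label{eq:res}
0\to V\otimes\cH^{-1}\xrightarrow{\bD}V\otimes\cO_X\to F_\D\to0 .
\end{equation}
The \emph{spectral curve} $C$ is the divisor of $\Delta_\D$, with multiplicities. An $R$-sheaf is \emph{spectral} if it is isomorphic to $F_\D$ for some $\D\in\DO$.
\end{definition}

The sheaf $F_\D$ is annihilated by $\Delta_\D$, and its length at the generic point of a component of $C$ is the multiplicity of that component. It has projective dimension at most one, and therefore has no non-zero subsheaves with finite support. We call a sheaf \emph{acyclic} if all its cohomology vanishes, including $H^0$.

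\begin{prop}\label{prop:dict}
Let $\D,\D'\in\DO$.
\begin{enumerate}
\item $F_\D\simeq F_{\D'}$ if and only if $\D$ and $\D'$ are gauge equivalent.
\item The sheaves $F_\D(-1)$ and $F_\D\otimes\cN(-1)$ are acyclic.
\item The sheaf $F_\D\otimes\cN^2(-1)$ is acyclic if and only if all Sylvester matrices of $\D$ are invertible.
\end{enumerate}
\end{prop}

\begin{proof}
The bundles $\cH^{-1}$ and $\cN$ have degree $-1$ on the fibers of $\pi$, so all their direct images vanish.

1. It follows that $H^0(F_\D)=V$, and that $V\otimes\cH^{-1}$ is the kernel of the evaluation map $H^0(F_\D)\otimes\cO_X\to F_\D$. So an isomorphism $F_\D\simeq F_{\D'}$ extends to an isomorphism of the resolutions \eqref{eq:res}. Such an isomorphism is a pair of weight-preserving automorphisms of the module $V$, that is, a pair of periodic sequences of units. The converse is clear.

2. The bundles $\cH^{-1}(-1)$, $\cO_X(-1)$, and $\cN(-1)$ are acyclic. So is $\omega_\pi(-1)$, whose only non-zero direct image is $\mathrm R^1\pi_*\omega_\pi(-1)=\cO(-1)$. It remains to twist \eqref{eq:res}.

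3. We have $\cN^2(-1)\simeq\omega_\pi(p+q-1)$. Twist \eqref{eq:res} by this bundle. The first two terms then have $\pi_*=0$. By relative duality, the map induced on $\mathrm R^1\pi_*$ is $V\otimes\cW^\vee(p+q-1)\to V\otimes\cO(p+q-1)$, given by
\begin{equation}\label{eq:syl}
\big(V\otimes\cO(q-1)\big)\oplus\big(V\otimes\cO(p-1)\big)\to V\otimes\cO(p+q-1),\qquad(\xi,\eta)\mapsto\xi\bD_++\eta\bD_- .
\end{equation}
These bundles on $\Proj^1$ have no $H^1$. So $F_\D\otimes\cN^2(-1)$ is acyclic if and only if \eqref{eq:syl} is bijective on global sections. Take the vectors $e_{i+j_-+km}\otimes x_0^{q-1-m}x_1^m$ and $e_{i+j_++km}\otimes x_0^{p-1-m}x_1^m$ as a basis of the source, and $e_{i+j_++j_-+km}\otimes x_0^{p+q-1-m}x_1^m$ as a basis of the target. In these bases, the map is $\bigoplus_{i\in\Z/n}S_i$, up to the sign of $\eta$.
\end{proof}

\subsection{Recovering the operator}

We now show that the operator depends algebraically on its sheaf. The argument is Beilinson's resolution of the diagonal, cf. \cite{Bea,BS}.

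\begin{lemma}\label{lem:beil}
Let $F$ be an $R$-sheaf with one-dimensional support, such that $F(-1)$ and $F\otimes\cN(-1)$ are acyclic. Then $F$, $F\otimes\cN$, and $F\otimes\pi^*\cW$ have no higher cohomology, and there is an exact sequence of $R$-sheaves
\begin{equation}\label{eq:beil}
0\to H^0(F\otimes\cN)\otimes\cH^{-1}\xrightarrow{\delta}H^0(F)\otimes\cO_X\to F\to0 .
\end{equation}
The map $\delta$ is given by $H^0(F\otimes\cN)\to H^0(F\otimes\pi^*\cW)\simeq H^0(F)\otimes H^0(\cH)$, where the first arrow comes from \eqref{eq:taut} and the second is inverse to multiplication.
\end{lemma}

\begin{proof}
A coherent sheaf $\mathcal E$ on $\Proj^1$ with acyclic $\mathcal E(-1)$ is a trivial bundle. The Leray spectral sequence of $\pi$ degenerates, so $\pi_*F$ and $\mathrm R^1\pi_*F$ are trivial bundles. The latter is a torsion sheaf, because the support of $F$ is one-dimensional, and hence it vanishes. The same applies to $F\otimes\cN$. Together with the projection formula, this gives the claims about cohomology.

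The diagonal in $X\times_{\Proj^1}X$ is the zero divisor of the composition $\pr_1^*\cN\to\pr_1^*\pi^*\cW=\pr_2^*\pi^*\cW\to\pr_2^*\cH$. Since the diagonal is flat over the first factor, we get an exact sequence
\[
0\to\pr_1^*(F\otimes\cN)\otimes\pr_2^*\cH^{-1}\to\pr_1^*F\to\mathrm{diag}_*F\to0 .
\]
Push it forward by $\pr_2$. By flat base change and the vanishing of $\mathrm R^1\pi_*(F\otimes\cN)$, the result is the exact sequence
\[
0\to\pi^*\pi_*(F\otimes\cN)\otimes\cH^{-1}\to\pi^*\pi_*F\to F\to0,
\]
which is \eqref{eq:beil}. All the maps are canonical, so they respect the weights and the action of $R$.
\end{proof}

\begin{prop}\label{prop:family}
Let $\cF_b$, $b\in B$, be a flat family of $R$-sheaves with one-dimensional supports, parametrized by a variety $B$. Suppose that $\cF_{b_0}$ is spectral. Then there is a morphism $b\mapsto\D(b)$ from a Zariski neighborhood of $b_0$ to $\DO$ such that $\cF_b\simeq F_{\D(b)}$.
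\end{prop}

\begin{proof}
By Proposition \ref{prop:dict} and semicontinuity, Lemma \ref{lem:beil} applies to $\cF_b$ for all $b$ near $b_0$. By cohomology and base change, the spaces $H^0(\cF_b)$, $H^0(\cF_b\otimes\cN)$, and $H^0(\cF_b\otimes\pi^*\cW)$ form vector bundles there, graded by weight and acted on by $R$. The map $\delta$ depends regularly on $b$.

At $b_0$, comparing \eqref{eq:beil} with \eqref{eq:res} shows that $H^0(\cF_{b_0})$ and $H^0(\cF_{b_0}\otimes\cN)$ are isomorphic to $V$. Extend their bases $e_i$ to local sections of the same weights. These remain bases over $R$ near $b_0$. In these bases, $\delta$ has the form \eqref{eq:bD} for an operator $\D(b)$ which depends regularly on $b$. Since $\cF_{b_0}$ vanishes at $o_0$ and $o_{d+1}$, the operator $\D(b_0)$ is a $J$-operator. The same then holds for all nearby $b$.
\end{proof}

\subsection{The pentagram map as a twist}

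\begin{theorem}\label{thm:twist}
The map $\Phi$ is defined at the polygon of $\D\in\DO$ if and only if the sheaf $F_\D\otimes\cN$ is spectral. In that case, $F_{\wD}\simeq F_\D\otimes\cN$.
\end{theorem}

\begin{proof}
Suppose that $F_\D\otimes\cN$ is spectral. Then $F_\D\otimes\cN^2(-1)$ is acyclic, by the second part of Proposition \ref{prop:dict}. By its third part and Theorem \ref{thm:ring}, the map $\Phi$ is defined.

Conversely, suppose that $\Phi$ is defined. The operator $\wD$ of Theorem \ref{thm:ring} is periodic, by uniqueness, and it represents the twisted polygon $\Phi(P)$. Consider the morphism of $R$-sheaves
\[
\theta\colon V\otimes\cO_X\to F_\D\otimes\pi^*\cW,\qquad\xi\mapsto(\xi\bD_+,\xi\bD_-).
\]
Its composition with $(y_+,y_-)$ sends $\xi$ to the class of $\xi\bD$, which is zero. As \eqref{eq:taut} is locally split, $\theta$ takes values in $F_\D\otimes\cN$. Equation \eqref{eq:main} gives $\widehat\bD_+\bD_-=\widehat\bD_-\bD_+$, and hence $\widehat\bD\,\bD_\pm=\widehat\bD_\pm\bD$. So $\theta$ kills the image of $\widehat\bD$ and induces a morphism $F_{\wD}\to F_\D\otimes\cN$.

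Let us show that this morphism is onto. The map \eqref{eq:syl} is onto on global sections, and its target is globally generated. So the images of $\bD_+$ and $\bD_-$ span $V$ at every point. Where $y_-\neq0$, the first projection identifies $\cN$ with $\cO_X(p)$, and $\theta$ becomes $\xi\mapsto\xi\bD_+$. There, the images of $\bD_+$ and $\bD$ also span $V$, so $\theta$ is onto. The case $y_+\neq0$ is symmetric.

Finally, both $F_{\wD}$ and $F_\D\otimes\cN$ have first Chern class $Nc_1(\cH)$. So the kernel of our morphism has finite support, and is therefore zero.
\end{proof}

\section{Quasi-periodicity}\label{sec:qp}

By Theorem \ref{thm:twist}, the dynamics is governed by the powers of the line bundle $\cN|_C$. Its total degree is zero, but its degrees on the components of $C$ need not be. In this section, we show that these degrees vanish unless the orbit is short, and we linearize the map when they do. Together, Proposition \ref{prop:life} and Theorem \ref{thm:lin} prove Theorem \ref{thm:B}.

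\subsection{Balanced polygons}

\begin{definition}
A twisted polygon is \emph{balanced} if $\cN$ has degree zero on every irreducible component of its spectral curve.
\end{definition}

For planar polygons, this means that every irreducible factor of $\Delta_\D$ has the same degree in $(x_0,x_1)$ as in $(y_+,y_-)$.

\begin{prop}\label{prop:life}
Suppose that $P\in\Pol$ is not balanced, and that $\Phi$ can be applied to it $t$ times. Then $t<(p+q)N^2$.
\end{prop}

\begin{proof}
Put $\ell:=p+q$, and let $f$ be the class of a fiber of $\pi$. Writing divisor classes additively, we have $\cH+\cN=\ell f$ and
\[
\cH\cdot f=1,\qquad\cH^2=\ell,\qquad\cH\cdot\cN=0,\qquad\cN^2=-\ell .
\]
In particular, $\cN\cdot C=0$. Write $C=C'+C''$, where $C'$ consists of the components on which $\cN$ has positive degree, taken with their full multiplicities. Since $P$ is not balanced, $\nu:=\cN\cdot C'\geq1$.

Let $F$ be the spectral sheaf of $P$. Let $Q$ be the image of the map $F(-1)\to F(-1)\otimes\cO(C'')$ given by the equation of $C''$. This map is an isomorphism at the generic points of $C'$. It is zero at the generic points of $C''$, because $\Delta_\D$ annihilates $F$. So $c_1(Q)=C'$. As $Q$ is a quotient of an acyclic sheaf supported on a curve, we have $H^1(Q)=0$ and $\chi(Q)\geq0$.

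On the other hand, $Q\otimes\cO(-C'')\otimes\cN^t$ is a subsheaf of $F\otimes\cN^t(-1)$. The latter is acyclic, by Theorem \ref{thm:twist} and Proposition \ref{prop:dict}. So this subsheaf has no sections, and the Riemann--Roch formula gives
\[
0\geq\chi(Q)-C'\cdot C''+t\nu\geq t\nu-C'\cdot C'' .
\]
It remains to estimate $C'\cdot C''$. Put $h:=\cH\cdot C'$. Since $\cH,\cN$ is an orthogonal basis of $\Pic(X)\otimes\mathbb Q$, we have $(C')^2=(h^2-\nu^2)/\ell$. Therefore,
\[
C'\cdot C''=Nh-\frac{h^2}{\ell}+\frac{\nu^2}{\ell}\leq\frac{\ell N^2}{4}+\frac{\nu^2}{\ell}.
\]
Also, $\nu=\ell f\cdot C'-h\leq\ell f\cdot C=\ell N$. So $t\leq\ell N^2/4+N<\ell N^2$.
\end{proof}

\subsection{Linearization}

The set $\Pol$ is the quotient of a variety by a group, and need not be a variety itself. We say that a map $\Theta\colon U\to\Pol$ is \emph{algebraic} if there is a smooth surjective morphism $U'\to U$ such that the composition $U'\to\Pol$ is induced by a morphism $U'\to\DO$. Under such a map, gauge-invariant open sets, closed sets, and regular functions pull back to objects of the same kind on $U$.

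We will use the following facts about a projective curve $\Gamma$ over $\F$, possibly reducible and non-reduced \cite[Sections 8.1, 8.2, 8.4, and 9.2]{BLR}. The line bundles of degree zero on every irreducible component form a smooth connected commutative algebraic group $\Pic^0(\Gamma)$ of dimension $\dim H^1(\cO_\Gamma)$. It is an extension of the product of the Jacobians of the normalized components by an affine group. If $H^0(\cO_\Gamma)=\F$, then there is a universal line bundle on $\Gamma\times\Pic^0(\Gamma)$.

\begin{theorem}\label{thm:lin}
Let $P\in\Pol$ be balanced, with spectral curve $C$, and let $\Gamma:=C/\mu_n$. Then there are $G,\tau,U,\Theta$ as in Theorem \ref{thm:B}. The group $G$ is a quotient of an extension of $\Z/n$ by $\Pic^0(\Gamma)$.
\end{theorem}

\begin{proof}
The quotient $\Gamma$ is a projective curve. It is glued from the spectra of the weight zero parts of the coordinate rings of $C$ in the four charts. The map $\kappa\colon C\to\Gamma$ is finite and surjective, and $H^m(\cO_\Gamma)$ is the weight zero part of $H^m(\cO_C)$. The sheaf $\mathrm R^1\pi_*\cH^{-N}$ is a sum of line bundles of negative degree, and $\pi_*\cH^{-N}=0$, so $H^1(X,\cH^{-N})=0$. Hence $H^0(\cO_\Gamma)=H^0(\cO_C)=\F$.

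On each chart, $\cN$ has a generator which is homogeneous with respect to the weight. The $n$-th powers of these generators have weight zero, and so do the transition functions between them. These transition functions define a line bundle $\Lambda$ on $\Gamma$ with an equivariant isomorphism $\kappa^*\Lambda\simeq\cN^n|_C$. Since $P$ is balanced, $\Lambda\in\Pic^0(\Gamma)$. Set
\[
\widetilde G:=(\Pic^0(\Gamma)\times\Z)\big/\langle(\Lambda^{-1},n)\rangle .
\]
This is a commutative algebraic group, made up of $n$ copies of $\Pic^0(\Gamma)$. It acts on isomorphism classes of $R$-sheaves that are $\cO_C$-modules, with $(L,t)$ acting by tensoring with $\kappa^*L\otimes\cN^t$. For $g\in\widetilde G$, let $F_g$ be the image of the spectral sheaf $F$ of $P$ under $g$.

The universal line bundle assembles the sheaves $F_g$ into a family over $\widetilde G$. This family is flat, because it is locally isomorphic to the pullback of $F$. By Proposition \ref{prop:family}, the set
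\[
\widetilde U:=\{g\in\widetilde G\mid F_g\text{ is spectral}\}
\]
is open. It is covered by finitely many open sets, on each of which $F_g\simeq F_{\D(g)}$ for some morphism $g\mapsto\D(g)$.

Consider the stabilizer $\Sigma:=\{g\mid F_g\simeq F\}\subset\widetilde U$. By Proposition \ref{prop:dict}, on each of these open sets it is the preimage of one gauge orbit. So $\Sigma$ is a constructible subgroup, and hence is closed. Give it the reduced structure and put $G:=\widetilde G/\Sigma$. The projection $\widetilde G\to G$ is smooth, and $\widetilde U$ is the preimage of an open set $U\ni0$. Let $\Theta(g)$ be the polygon whose spectral sheaf is $F_g$. Then $\Theta\colon U\to\Pol$ is well-defined, injective, and algebraic, and $\Theta(0)=P$.

Finally, let $\tau\in G$ be the class of $(\cO_\Gamma,1)$. Then $F_{g+\tau}\simeq F_g\otimes\cN$, and the remaining claim is Theorem \ref{thm:twist}.
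\end{proof}

\begin{remark}\label{rem:dim}
In this proof, $\Delta_\D$ may be replaced by any weight zero section of a power $\cH^{N'}$ that annihilates $F$ and has the same zero set. Then $\dim G$ is at most the dimension of the weight zero part of $H^1(\cO_C)\simeq H^2(X,\cH^{-N'})$. For the classical map, that is the number of pairs $1\leq a,b\leq N'-1$ with $2a+b\equiv0\pmod n$. If $R=\F$ and $N'=n$, this number is $n-1$ for odd $n$ and $n-2$ for even $n$, in agreement with the dimensions of the Jacobians in \cite{Sol,Wei}.
\end{remark}

\begin{remark}\label{rem:fields}
Suppose that the ground field is not algebraically closed. Extension of scalars commutes with $\Phi$ and does not affect the invertibility of Sylvester matrices. It is also injective on $\Pol$. Indeed, gauge equivalence is isomorphism of representations of the quiver with arrows $i\to(i+j)'$, $i\in\Z/n$, $j\in J$, in finite-dimensional $R$-modules, so the Noether--Deuring theorem applies. Thus Theorem \ref{thm:B} describes the orbits over any field.
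\end{remark}

A balanced polygon may still run into a singularity. This happens when $t\tau\notin U$ for some $t>0$. We now show that such singularities are always confined. For certain singularities of the classical map, confinement was proved in \cite{Gli2}.

\begin{cor}\label{cor:conf}
Let $\D\in\DO$ represent a balanced polygon. Then, for infinitely many $t>0$, there is a morphism from a Zariski neighborhood of $\D$ to $\DO$ which represents $\Phi^t$ wherever $\Phi^t$ is defined.
\end{cor}

\begin{proof}
For any $t_0$, the Zariski closure of $\{t\tau\mid t\geq t_0\}$ is a closed subsemigroup of an algebraic group, and hence a subgroup. So it contains $0\in U$, and therefore $t\tau\in U$ for some $t\geq t_0$. For such $t$, apply Proposition \ref{prop:family} to the family $F_{\D'}\otimes\cN^t$, $\D'\in\DO$. This family is flat, since the map \eqref{eq:bD} is injective for every $\D'$.
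\end{proof}

\begin{cor}
Let $\F=\C$, and let $Z\subset\DO$ be a closed gauge-invariant subset. Suppose that all iterates of $\Phi$ are defined at $P$. Then the set of $t\geq0$ for which $\Phi^t(P)$ lies in $Z$ is a union of a finite set and finitely many arithmetic progressions.
\end{cor}

\begin{proof}
The polygon $P$ is balanced by Proposition \ref{prop:life}. The set in question consists of those $t$ for which $t\tau$ lies in the closure of $\Theta^{-1}(Z)$ in $G$. For an \'etale endomorphism of a complex quasi-projective variety, the times at which an orbit visits a closed subvariety always form a set of the stated kind \cite{BGT}. Apply this to the translation by $\tau$.
\end{proof}

\subsection{Examples}

\begin{example}
By \cite[Section 4.2]{HI}, the skewer pentagram map is the classical map over $\mathbb R[\varepsilon]/(\varepsilon^2)$. If $\D=\D_0+\varepsilon\D_1$, then $\D_0$ represents the polygon formed by the directions of the lines. The matrix $\bD$ is block triangular, so $\Delta_\D=\Delta_{\D_0}^2$. Thus a skewer polygon is balanced exactly when its polygon of directions is. In that case, its orbit is linearized by the generalized Jacobian of the doubled spectral curve of the directions. The abelian part of this Jacobian depends on the directions only.
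\end{example}

\begin{example}\label{ex:tri}
Let $R$ be the algebra of upper triangular $2\times2$ matrices over $\C$. Take $n=1$, $J_+=\{0,1\}$, and $J_-=\{2,3\}$. For a fixed $\lambda\neq0$, consider the operators
\[
\D(s)=\begin{pmatrix}1&0\\0&1+T\end{pmatrix}+T^2\begin{pmatrix}T&1+sT\\0&\lambda T\end{pmatrix},\qquad s\in\C .
\]
They are pairwise inequivalent. Indeed, preserving the coefficients of $1$, $T$, and $T^2$ forces a gauge transformation to be conjugation by a scalar. The Sylvester matrix is invertible, because it is so modulo the radical. Multiplying out, one finds that \eqref{eq:main} is solved by
\[
\D(s')\begin{pmatrix}1&-s'\\0&1\end{pmatrix},\qquad s'=\frac{s-1}{\lambda}.
\]
For $\lambda\neq1$, the map $s\mapsto s'$ is a translation in the multiplicative group with coordinate $s-1/(1-\lambda)$. For $\lambda=1$, it is a translation in the additive group. Accordingly, the reduced spectral curve consists of two rational curves, which meet at two points in the first case and are tangent in the second.
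\end{example}

\section{Invariants of pentagram maps}\label{sec:inv}

In this section, $\F=\C$. We prove Corollary \ref{cor:C}, and then compare the full field of first integrals with the invariants of \cite{HI}.

\subsection{Level sets of first integrals}

By Rosenlicht's theorem, some dense gauge-invariant open subset of $\DO$ has a geometric quotient. This quotient is an irreducible variety $Y\subset\Pol$, which we may take to be quasi-projective.

\begin{prop}\label{prop:bir}
The map $\Phi$ induces a birational self-map of $Y$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:ring}, the map $\D\mapsto\wD$ is a morphism on the open set where the Sylvester matrices are invertible. This set is non-empty. Indeed, it contains $T^{j_+}f_+(T^k)+T^{j_-}f_-(T^k)$ for any coprime polynomials $f_\pm\in\C[x]$ of degrees $p,q$ with non-zero free terms. By Theorem \ref{thm:twist}, the map $\Phi$ is injective on $\Pol$, and its image is given by those $\D'$ for which $F_{\D'}\otimes\cN^{-1}$ is spectral. By Proposition \ref{prop:family}, these $\D'$ form an open set, so the image meets $Y$. Thus $\Phi$ induces a generically injective rational self-map of $Y$, and such a map is birational.
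\end{proof}

We will use the following theorem of Amerik and Campana \cite[Theorem 4.1]{AC}, in the form given in \cite[Theorem 1.2]{BGR}. For a dominant rational self-map of $Y$, there are a dense open set $Y_0\subset Y$ and a dominant morphism $I\colon Y_0\to B$ with two properties. First, $I^*\C(B)$ is the field of all rational first integrals. Second, for a very general $y\in Y_0$, the fiber of $I$ through $y$ is the Zariski closure in $Y_0$ of the forward orbit of $y$. Here \emph{very general} means outside countably many proper subvarieties. The level sets in Corollary \ref{cor:C} are the fibers of $I$.

\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $P\in Y_0$ be very general. By Proposition \ref{prop:bir}, all iterates of $\Phi$ are defined at $P$ and lie in $Y_0$. So Theorem \ref{thm:B} applies. Let $G_\tau\subset G$ be the Zariski closure of $\{t\tau\mid t\geq0\}$. It is a closed subgroup. The set
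\[
U_\tau:=\{g\in G_\tau\cap U\mid\Theta(g)\in Y_0\}
\]
is open in $G_\tau$, and it is dense because it contains all the points $t\tau$. The map $\Theta\colon U_\tau\to Y_0$ is an injective morphism which sends $t\tau$ to $\Phi^t(P)$. So its image is a dense subset of the closure of the orbit, which is the fiber of $I$ through $P$. In characteristic zero, an injective morphism is birational onto the closure of its image, component by component. This birational map takes the translation by $\tau$ to $\Phi$.
\end{proof}

\subsection{Comparison with the trace invariants}

For the planar map, \cite[Section 7]{HI} constructs invariants $f_{ij}=\mathrm{Tr}(T^{in}\mathcal L^j)$ with values in $R/[R,R]$. They are defined there for closed polygons, but the same formula applies to twisted ones. Over the real numbers, they form a maximal Poisson-commuting family \cite{OST}. The following shows that they do not suffice over a general algebra.

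\begin{prop}\label{prop:traces}
Let $R$ be the path algebra of the quiver with two vertices and $r$ parallel arrows. Then the classical pentagram map on twisted $n$-gons over $R$ has at least $2nr+2$ algebraically independent rational first integrals. At most $4n+2$ of the components of the invariants $f_{ij}$ are algebraically independent.
\end{prop}

\begin{proof}
The span of the arrows is a two-sided ideal. It equals $[R,R]$, and the quotient by it is $\C\times\C$. So the invariants $f_{ij}$ depend only on the gauge classes of the two scalar operators $\D_1,\D_2$ obtained from $\D$. A generic scalar operator has $4n$ coefficients and a gauge orbit of dimension $2n-1$. This gives the bound $4n+2$.

Since $\dim R=r+2$, we have $\dim Y\geq4n(r+2)-2n(r+2)=2n(r+2)$. Label the vertices so that the arrows span $\epsilon_1R\epsilon_2$, where $\epsilon_1,\epsilon_2$ are the vertex idempotents. Then $\epsilon_2F_\D\simeq F_{\D_2}$, while $\epsilon_1F_\D$ is an extension of $F_{\D_1}$ by $F_{\D_2}^{\oplus r}$. So $F_\D$ is annihilated by $\Delta_{\D_1}\Delta_{\D_2}\in H^0(\cH^{2n})$, which has the same zero set as $\Delta_\D$. Remark \ref{rem:dim} with $N'=2n$ gives $\dim G\leq2(2n-1)$. By the proof of Corollary \ref{cor:C}, the same bound holds for the dimension of a very general fiber of $I$. Therefore, $\dim B\geq2n(r+2)-(4n-2)=2nr+2$.
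\end{proof}

In particular, for $r\geq3$ the traces do not generate a finite index subfield of the field of first integrals. If also $n\geq3$, then $4n+2<\frac12\dim Y$, so they cannot form a Liouville integrable system for any Poisson structure on $Y$.

\end{document}
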